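\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Compact quotients in rank one]{Compact quotients of ultrametric groups of rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group of rank one over a nonarchimedean local field.
F.~Kassel classified the finitely generated torsion-free groups that act properly and cocompactly on $G$ by two-sided multiplication, and showed that these actions are stable under deformation.
We give short proofs of both theorems, without assuming finite generation.
Helly's property for balls replaces the study of the boundary of the Bruhat--Tits tree, and the subdivision of a segment replaces the theory of optimal Lipschitz maps.
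\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kkk$ is a nonarchimedean local field and $G=\mathbf{G}(\kkk)$, where $\mathbf{G}$ is a connected semisimple algebraic $\kkk$-group of $\kkk$-rank one.
The formula $(a,b)\cdot g=agb^{-1}$ identifies $G$ with the homogeneous space $(G\times G)/\Delta_G$, where $\Delta_G$ is the diagonal.
A \emph{compact quotient} of this space is its quotient by a discrete subgroup of $G\times G$ whose action is free, proper and cocompact.

The corresponding objects for $\mathrm{PSL}_2(\R)$ are closed anti-de Sitter $3$-manifolds, studied by R.~S.~Kulkarni and F.~Raymond \cite{kr}.
For real groups of rank one, stability under deformation was proved using optimal Lipschitz maps in the case of $\mathrm{SO}(n,1)$ \cite{gk}, and using Anosov representations in general \cite{ggkw,kt}.
In the real setting cocompactness is detected by cohomological dimension, a method which is not available over $\kkk$.

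Over $\kkk$, F.~Kassel \cite{ka2} solved the following two problems:
\begin{enumerate}
\item to classify the compact quotients by finitely generated torsion-free groups;
\item to show that they persist under small deformations.
\end{enumerate}
The purpose of this note is to give simpler solutions.

\subsection{Statement of the main results}

Fix a Cartan projection $\mu:G\to\R^+$ (see Section~\ref{tree}).
Following \cite{ka2}, call a homomorphism $\rho$ from a discrete subgroup $\Gamma_0\subset G$ to $G$ \emph{admissible} if, for each $R>0$, the inequality $\mu(\rho(\gamma))\le\mu(\gamma)-R$ fails for only finitely many $\gamma\in\Gamma_0$.

\begin{theo}\label{main}
For a torsion-free discrete subgroup $\Gamma$ of $G\times G$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ acts properly and cocompactly on $(G\times G)/\Delta_G$;
\item after possibly switching the factors,
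$$\Gamma=\{(\gamma,\rho(\gamma)):\gamma\in\Gamma_0\}$$
for a torsion-free cocompact lattice $\Gamma_0\subset G$ and an admissible homomorphism $\rho:\Gamma_0\to G$.
\end{enumerate}
Such a group $\Gamma$ is finitely generated.
\end{theo}

\begin{theo}\label{open}
Let $\Gamma$ satisfy the conditions of Theorem~\ref{main}.
Every $\varphi\in\Hom(\Gamma,G\times G)$ close enough to the inclusion is injective, and its image is discrete and acts freely, properly and cocompactly on $(G\times G)/\Delta_G$.
\end{theo}

Spaces of homomorphisms carry the topology of pointwise convergence.
These are Theorems~1.1 and~1.2 of \cite{ka2}, except that finite generation is a hypothesis there and a conclusion here.
For real reductive groups, finite generation is part of the sharpness theorem of Kassel and N.~Tholozan \cite{kt}.

\subsection{Strategy of proof}

The only outside input for these two theorems is the action of $G$ on its Bruhat--Tits tree $X$, with the Cartan decomposition.

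The difficult step in Theorem~\ref{main} is that cocompactness of $\Gamma$ forces cocompactness of $\Gamma_0$.
The proof in \cite[\S\S\,3.1--3.2]{ka2} uses the structure of finitely generated discrete groups to find a gap in the limit set.
It then attaches boundary points to Cartan decompositions, compares them with repelling fixed points, and estimates $\mu(\gamma g^n)$ for a hyperbolic $g$ pointing into the gap.
We replace all of this by one observation.
If a point $x$ is far from the orbit $\Gamma_0x_0$, then by admissibility the balls with centres $\rho(\gamma)x_0$ and radii $d(x,\gamma x_0)-T$ meet pairwise, even for a large $T$.
They therefore share a point, and an element of $G$ carrying that point near $x$ has its whole $\Gamma$-orbit far from the identity.
Intersecting balls in this way is the classical method for extending Lipschitz maps \cite{ap}.

In \cite[\S\S\,4--5]{ka2}, Theorem~\ref{open} depends on the construction of an equivariant map with least Lipschitz constant and of a loop which it stretches maximally.
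We need neither.
Cutting a segment into long pieces shows that admissibility can be tested on a single large ball of $\Gamma_0$ (Proposition~\ref{test}), so that it is an open condition.
The cutting is that of the \v{S}varc--Milnor lemma.
T.~Kobayashi \cite{ko2} used it at the scale of a fundamental domain to treat $\rho$ near the trivial homomorphism (see \cite[Lem.~7.1]{ka2}); here the scale is chosen according to $\rho$.
Decompositions into long pieces also appear in \cite{ka3}, where they are credited to O.~Guichard.

Three other steps are condensed from Kassel's arguments, and are proved here in full: Proposition~\ref{proper} comes from \cite[\S\,3.1]{ka1}, Section~\ref{converse} from \cite[\S\,3.3]{ka2}, and Lemma~\ref{lattice} from \cite[Lem.~5.2]{ka2}.

\subsection{A complementary result}

Kassel deduces Theorem~\ref{open} from the quantitative statement below \cite[Th.~1.4]{ka2}.
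We do not need its first part, but the same two tools prove it quickly.
Give the edges of $X$ length one, write $\lambda(g)=\min_{x\in X}d(x,gx)$, and set
$$C_\rho=\inf\{t\ge0:\ \mu\circ\rho-t\mu\text{ is bounded above on }\Gamma_0\}.$$

\begin{theo}\label{lengths}
Let $\Gamma_0\subset G$ be a torsion-free cocompact lattice with $N$ orbits of vertices in $X$, and let $F=\{\gamma\in\Gamma_0\smallsetminus\{1\}:\mu(\gamma)\le4N\}$.
For every homomorphism $\rho:\Gamma_0\to G$:
\begin{enumerate}
\item $\displaystyle C_\rho=\sup_{\gamma\ne1}\frac{\lambda(\rho(\gamma))}{\lambda(\gamma)}=\max_{\gamma\in F}\frac{\lambda(\rho(\gamma))}{\lambda(\gamma)}$;
\item $\rho$ is admissible exactly when $C_\rho<1$.
\end{enumerate}
\end{theo}

When $\rho$ is an isomorphism onto a cocompact lattice, the reduction to finitely many elements is due to T.~White; see \cite{fm}.

\subsection{Plan of the paper}

Section~\ref{reminders} sets up the two tools.
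Theorems~\ref{main}, \ref{open} and~\ref{lengths} are proved in Sections~\ref{cocompactness}, \ref{deformation} and~\ref{translation} respectively.

\section{Notation and reminders}\label{reminders}

\subsection{The Bruhat--Tits tree and the Cartan projection}\label{tree}

We use the following standard facts \cite{bt}.
\begin{itemize}
\item The group $G$ acts by automorphisms on an infinite, locally finite tree $X$, transitively on unoriented edges, with compact open vertex stabilizers.
\item There is a Cartan decomposition $G=KZ^+K$. Here $K$ is the stabilizer of a vertex $x_0$, and the elements of $Z^+$ translate one line through $x_0$, all in the same direction (possibly by zero).
\end{itemize}
We view $X$ as a geodesic metric space with edges of length one.
Every point is then within distance $1$ of $Gx_0$.
The Cartan projection is $\mu(g)=d(x_0,gx_0)$, up to a positive factor which does not affect admissibility.
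It is integer-valued, locally constant and bi-$K$-invariant, and
\begin{equation}\label{triangle}
\mu(g^{-1})=\mu(g),\qquad \mu(gg')\le\mu(g)+\mu(g').
\end{equation}

The sets $B_r=\{g\in G:\mu(g)\le r\}$, for $r\ge0$, are compact and open, and they exhaust $G$.
Hence a subgroup $\Gamma_0\subset G$ is discrete if and only if every $\Gamma_0\cap B_r$ is finite.
It is cocompact if and only if $G=\Gamma_0B_r$ for some $r$, that is, if and only if the distance to $\Gamma_0x_0$ is bounded on $Gx_0$, or equivalently on $X$.
Likewise, $\Gamma\subset G\times G$ acts cocompactly on $G$ if and only if $G=\Gamma\cdot B_r$ for some $r$.

For $\Gamma_0$ discrete and $\rho\in\Hom(\Gamma_0,G)$, put
$$m_\rho(r)=\max\{\mu(\rho(\gamma)):\gamma\in\Gamma_0\cap B_r\}.$$
If $\rho$ is admissible, then
\begin{equation}\label{gap}
r-m_\rho(r)\longrightarrow+\infty\quad\text{as }r\to+\infty.
\end{equation}
Indeed, for each $R>0$ we have $m_\rho(r)\le\max(r-R,M_R)$, where $M_R$ bounds $\mu\circ\rho$ on the finite exceptional set in the definition of admissibility.

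\subsection{Two classical lemmas}

By a \emph{subtree} we mean a nonempty closed convex subset of $X$.

\begin{lem}[Helly's property]\label{helly}
Finitely many subtrees that meet pairwise have a common point.
So does any family of closed balls of $X$ that meet pairwise.
\end{lem}

\begin{proof}
Given three such subtrees, pick a point in each pairwise intersection.
The centre of the tripod spanned by these points lies in all three subtrees.
So replacing two members of a family by their intersection preserves the hypothesis, and the finite case follows by induction.
The second assertion follows because closed balls are compact subtrees.
\end{proof}

\begin{lem}[Subdivision]\label{cut}
Let $\Gamma_0\subset G$ be a subgroup such that every point of $X$ is within distance $D$ of $\Gamma_0x_0$, and let $r>2D$.
Each $\gamma\in\Gamma_0$ is a product of at most $1+\mu(\gamma)/(r-2D)$ elements of $\Gamma_0\cap B_r$.
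\end{lem}

\begin{proof}
Cut $[x_0,\gamma x_0]$ into $n=1+\lfloor\mu(\gamma)/(r-2D)\rfloor$ equal pieces.
For $0\le i\le n$, choose $\gamma_i\in\Gamma_0$ with $\gamma_ix_0$ within $D$ of the $i$-th subdivision point, taking $\gamma_0=1$ and $\gamma_n=\gamma$.
The elements $\gamma_{i-1}^{-1}\gamma_i$ lie in $B_r$, and their product is $\gamma$.
\end{proof}

In particular, cocompact lattices of $G$ are finitely generated.

\section{Conditions for properness and cocompactness}\label{cocompactness}

In view of the last remark, Theorem~\ref{main} follows from the next two statements.

\begin{prop}[{\cite[Th.~1.3]{ka1}}]\label{proper}
A torsion-free discrete subgroup $\Gamma$ of $G\times G$ acts properly on $G$ if and only if, after possibly switching the factors, it is the graph of an admissible homomorphism defined on a discrete subgroup of $G$.
\end{prop}

\begin{theo}\label{equiv}
Let $\Gamma_0$ be any discrete subgroup of $G$, and let $\Gamma$ be the graph of an admissible homomorphism $\rho:\Gamma_0\to G$.
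Then $\Gamma$ acts cocompactly on $G$ if and only if $\Gamma_0$ is cocompact in $G$.
\end{theo}

Switching the factors amounts to conjugating the action by $g\mapsto g^{-1}$, so it affects neither properness nor cocompactness.

\subsection{Proof of Proposition~\ref{proper}}

For $u=(a,b)\in G\times G$, put $h(u)=\mu(a)-\mu(b)$ and $\|u\|=\mu(a)+\mu(b)$.
By \eqref{triangle},
\begin{equation}\label{h}
h(u^{-1})=h(u),\quad |h(uv)-h(u)|\le\|v\|,\quad |h(uv)-h(v)|\le\|u\|.
\end{equation}
If $u\cdot B_R$ meets $B_R$, then $|h(u)|\le2R$, again by \eqref{triangle}.
Conversely, take Cartan decompositions $a=k_1zk_2$ and $b=k_1'z'k_2'$.
The element $g=k_2^{-1}k_2'\in K$ satisfies
$$\mu(agb^{-1})=\mu(zz'^{-1})=|h(u)|,$$
so $u\cdot B_R$ meets $B_R$ whenever $|h(u)|\le R$.
Thus $\Gamma$ acts properly if and only if
\begin{equation}\label{P}
\{u\in\Gamma:|h(u)|\le R\}\text{ is finite for every }R.
\end{equation}
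(This is a case of the Benoist--Kobayashi criterion \cite{ben,ko1}.)
The graph of an admissible homomorphism satisfies \eqref{P}.

Now assume \eqref{P}.
We may suppose that $\Gamma$ contains some $s\ne1$, necessarily of infinite order.
As $n\to+\infty$, the sequence $h(s^n)$ has bounded increments and tends to infinity in absolute value.
Switching the factors if necessary, we may assume that it tends to $+\infty$.
By \eqref{h}, for every $u\in\Gamma$ we then have $h(us^n)\to+\infty$ as $|n|\to\infty$.
So $h$ is bounded below on each coset $u\langle s\rangle$.
If $h$ takes a negative value on a coset, then it changes sign there in steps of size at most $\|s\|$, so the coset meets the finite set $\{v\in\Gamma:|h(v)|\le\|s\|\}$.
Only finitely many cosets do so.
Therefore $h$ is bounded below on $\Gamma$, and by \eqref{P} each set $\{u\in\Gamma:h(u)\le R\}$ is finite.

Since $h(a,b)\le\mu(a)$, the first projection of $\Gamma$ has discrete image $\Gamma_0$ and finite, hence trivial, kernel.
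So $\Gamma$ is the graph of a homomorphism $\Gamma_0\to G$, and the finiteness just proved is its admissibility.\qed

\subsection{Proof of the direct implication of Theorem~\ref{equiv}}

Suppose that $G=\Gamma\cdot B_R$, and put $T=R+2$.
By \eqref{gap} there is $L\ge T$ such that $m_\rho(r)\le r-2T$ for all $r\ge2L$.

If $\Gamma_0$ is not cocompact, some $x\in Gx_0$ satisfies $r_\gamma:=d(x,\gamma x_0)\ge L$ for all $\gamma\in\Gamma_0$.
For $\gamma,\delta\in\Gamma_0$ we have $\mu(\gamma^{-1}\delta)\le r_\gamma+r_\delta$, whence
$$d(\rho(\gamma)x_0,\rho(\delta)x_0)\le m_\rho(r_\gamma+r_\delta)\le(r_\gamma-T)+(r_\delta-T).$$
The closed balls with centres $\rho(\gamma)x_0$ and radii $r_\gamma-T$ thus meet pairwise.
By Lemma~\ref{helly} they have a common point.
Choose $y\in Gx_0$ within distance $1$ of it, and $g\in G$ with $gy=x$.
For every $\gamma\in\Gamma_0$,
$$\mu(\gamma^{-1}g\rho(\gamma))=d(\gamma x_0,g\rho(\gamma)x_0)\ge d(\gamma x_0,x)-d(y,\rho(\gamma)x_0)\ge T-1>R.$$
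So the $\Gamma$-orbit of $g$ misses $B_R$, a contradiction.\qed

\subsection{Proof of the converse implication of Theorem~\ref{equiv}}\label{converse}

Suppose that $G=\Gamma_0B_D$.
In a given $\Gamma$-orbit, let $g$ minimize the integer $\mu(g)$, and put $r=\mu(g)+D$.
Choose $\gamma\in\Gamma_0$ with $\mu(\gamma^{-1}g)\le D$.
Then $\mu(\gamma)\le r$, and minimality gives
$$r-D=\mu(g)\le\mu(\gamma^{-1}g\rho(\gamma))\le D+m_\rho(r).$$
By \eqref{gap}, this bounds $r$ independently of the orbit.
Hence one compact set meets every orbit.\qed

\section{Deforming the compact quotients}\label{deformation}

In this section $\Gamma_0$ is a torsion-free cocompact lattice of $G$, and every point of $X$ is within distance $D$ of $\Gamma_0x_0$.

\subsection{A finite test for admissibility}

\begin{prop}\label{test}
For $\rho\in\Hom(\Gamma_0,G)$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is admissible;
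\item $m_\rho(r)<r-2D$ for some $r>2D$;
\item $C_\rho<1$.
\end{enumerate}
The admissible homomorphisms form an open subset of $\Hom(\Gamma_0,G)$.
\end{prop}

\begin{proof}
By \eqref{gap}, (1) implies (2).
Lemma~\ref{cut} and \eqref{triangle} give
$$\mu(\rho(\gamma))\le\frac{m_\rho(r)}{r-2D}\,\mu(\gamma)+m_\rho(r)$$
for all $\gamma\in\Gamma_0$, so (2) implies (3).
Since the sets $\Gamma_0\cap B_r$ are finite, (3) implies (1).
For the same reason $\rho\mapsto m_\rho(r)$ is locally constant for each $r$, so (2) is an open condition.
\end{proof}

\subsection{Deforming the lattice}

\begin{lem}\label{lattice}
Every $\sigma\in\Hom(\Gamma_0,G)$ close enough to the inclusion is an isomorphism onto a cocompact lattice, and satisfies $\mu(\sigma(\gamma))=\mu(\gamma)$ for all $\gamma\in\Gamma_0$.
\end{lem}

\begin{proof}
Being discrete and torsion-free, $\Gamma_0$ acts freely on $X$.
Let $V\ni x_0$ be a set of representatives of its finitely many orbits of vertices.
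Define a $\sigma$-equivariant map on vertices by $f(\gamma v)=\sigma(\gamma)v$, for $\gamma\in\Gamma_0$ and $v\in V$.
It fixes $V$ pointwise.
Since vertex stabilizers are open, it also fixes the finitely many neighbours of $V$ when $\sigma$ is close to the inclusion.
By equivariance, $f$ then maps the neighbours of any vertex $x$ bijectively onto those of $f(x)$.
So $f$ is a covering of the tree $X$ by itself, hence an automorphism.

Thus $\sigma(\gamma)$ acts on $X$ as $f\gamma f^{-1}$, with $f(x_0)=x_0$.
It follows that $\sigma$ is injective, that $\mu\circ\sigma=\mu$, and that $\sigma(\Gamma_0)$ is discrete and cocompact.
\end{proof}

\subsection{Proof of Theorem~\ref{open}}

By Theorem~\ref{main}, we may take $\Gamma$ to be the graph of an admissible $\rho:\Gamma_0\to G$.
Identify $\Gamma$ with $\Gamma_0$ and write $\varphi=(\sigma,\tau)$, with $\sigma$ close to the inclusion and $\tau$ close to $\rho$.
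By Proposition~\ref{test}, $\tau$ is admissible.
By Lemma~\ref{lattice}, $\varphi$ is injective and $\varphi(\Gamma)$ is the graph of $\tau\circ\sigma^{-1}$ over the torsion-free cocompact lattice $\sigma(\Gamma_0)$; in particular it is discrete.
Since $\mu\circ\sigma=\mu$, the homomorphism $\tau\circ\sigma^{-1}$ is admissible.
So $\varphi(\Gamma)$ acts properly and cocompactly, by Theorem~\ref{main}.
Its point stabilizers are finite, hence trivial.\qed

\section{Translation lengths}\label{translation}

Part (2) of Theorem~\ref{lengths} is contained in Proposition~\ref{test}.
For part (1) we use the basic facts on isometries $g,g'$ of a tree \cite[\S\,1]{cm}.
The set $A_g=\{x\in X:d(x,gx)=\lambda(g)\}$ is a subtree: the fixed set of $g$ if $\lambda(g)=0$, and its translation axis otherwise.
One has $\lambda(g)=\lim_n d(x_0,g^nx_0)/n$, and
\begin{align}
d(x,gx)&=\lambda(g)+2d(x,A_g)&&\text{for all }x\in X,\label{disp}\\
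\lambda(gg')&=\lambda(g)+\lambda(g')+2d(A_g,A_{g'})&&\text{if }A_g\cap A_{g'}=\emptyset.\label{prod}
\end{align}

\subsection{A common point of small displacement}

When all $\ell_i$ vanish, the next lemma is Serre's \cite[\S\,I.6.5]{ser}.
When they are equal, it is due to E.~Breuillard and K.~Fujiwara \cite{bf}, whose use of Helly's property we follow.
S.~Cantrell and E.~Reyes \cite{cr} apply the results of \cite{bf} to obtain approximate versions of Theorem~\ref{lengths}(1) for hyperbolic spaces.

\begin{lem}\label{serre}
Let $g_1,\dots,g_n\in G$ and $\ell_1,\dots,\ell_n\ge0$.
Suppose that $\lambda(g_i)\le\ell_i$ for all $i$, and $\lambda(g_ig_j)\le\ell_i+\ell_j$ for all $i<j$.
Then some $y\in X$ satisfies $d(y,g_iy)\le\ell_i$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{disp}, the $i$-th inequality defines a subtree, namely the closed neighbourhood of $A_{g_i}$ of radius $(\ell_i-\lambda(g_i))/2$.
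If $A_{g_i}$ and $A_{g_j}$ are disjoint, then by \eqref{prod} the segment joining them has length at most the sum of the two radii.
So these subtrees meet pairwise, and Lemma~\ref{helly} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{lengths}(1)}

Since $\Gamma_0$ acts freely, $\lambda(\gamma)$ is a positive integer for $\gamma\ne1$.
Every vertex is within $N-1$ of $\Gamma_0x_0$, so Lemma~\ref{cut} applies with $D=N$.
In particular $F$ generates $\Gamma_0$, and is nonempty.
Let $t$ be the maximum over $F$ in the statement.
We show by induction on $\lambda(\gamma)$ that
\begin{equation}\label{dom}
\lambda(\rho(\gamma))\le t\lambda(\gamma)\quad\text{for all }\gamma\in\Gamma_0.
\end{equation}

This is clear for $\gamma=1$.
If $0<\lambda(\gamma)\le2N$, take a conjugate of $\gamma$ in $\Gamma_0$ whose axis passes within $N$ of $x_0$.
It lies in $F$ by \eqref{disp}, so \eqref{dom} holds.

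If $\lambda(\gamma)>2N$, then among $\lambda(\gamma)$ consecutive vertices of the axis, three lie in one $\Gamma_0$-orbit.
Name them $x$, $u_1x$, $u_1u_2x$ in the direction of translation, with $u_1,u_2\in\Gamma_0$, and write $\gamma=u_1u_2u_3$.
The three numbers $d_i=d(x,u_ix)$ are positive, with sum $\lambda(\gamma)$.
Therefore
$$\lambda(u_i)\le d_i<\lambda(\gamma),\qquad\lambda(u_iu_j)\le d_i+d_j<\lambda(\gamma)\quad(i<j).$$
By the induction hypothesis, Lemma~\ref{serre} applies to $g_i=\rho(u_i)$ and $\ell_i=td_i$.
The resulting point is moved by $\rho(\gamma)$ at most $t(d_1+d_2+d_3)=t\lambda(\gamma)$.
This proves \eqref{dom}, so the supremum in the statement equals $t$.

It remains to show that $C_\rho=t$.
If $\mu\circ\rho-t'\mu$ is bounded above, then evaluating at $\gamma^n$, dividing by $n$ and letting $n\to\infty$ gives $\lambda(\rho(\gamma))\le t'\lambda(\gamma)$.
Hence $t\le C_\rho$.
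Conversely, let $r>2N$.
By \eqref{dom}, Lemma~\ref{serre} applies to the finite set $\rho(\Gamma_0\cap B_r)$ with all $\ell_i=tr$, and yields a point $y$.
By Lemma~\ref{cut}, for all $\gamma\in\Gamma_0$,
$$\mu(\rho(\gamma))\le2d(x_0,y)+d(y,\rho(\gamma)y)\le2d(x_0,y)+tr\Big(1+\frac{\mu(\gamma)}{r-2N}\Big).$$
Thus $C_\rho\le tr/(r-2N)$, and letting $r\to\infty$ gives $C_\rho\le t$.\qed

\end{document}
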